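\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\diam}{diam}

\title{Laws of large numbers and exact growth rates for one-dimensional long-range diffusion-limited aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the diameter $D_n$ of the diffusion-limited aggregate generated on $\Z$ by a symmetric random walk with long jumps. We show that $D_n/n$ has a finite almost-sure limit if and only if the jumps have a finite third moment. For tails of index $\alpha\in(1,3]$, where Amir, Angel, Benjamini and Kozma obtained growth exponents for $\alpha\neq2$, we find the exact order of $D_n$. It is $n^2/\log n$ at the critical index $\alpha=2$. At the critical index $\alpha=3$ we prove that $D_n/(n\sqrt{\log n})$ converges in probability to an explicit constant. Underlying these results are two-sided passage-time estimates that hold, in particular, for every symmetric irreducible walk of finite variance. The proofs use martingale methods and the pair energy of the aggregate.
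\end{abstract}

\section{Introduction}\label{sec:intro}

In diffusion-limited aggregation (DLA), introduced by Witten and Sander \cite{ws}, random walkers are released one at a time from infinity, and each is frozen at the last site it occupies before it would step onto the existing cluster. For simple random walk on $\Z^2$ there is Kesten's upper bound \cite{kesten}, but the growth rate is not known. Amir, Angel, Benjamini and Kozma \cite{aabk} introduced a version on $\Z$ in which the walk makes long jumps, and showed that its growth passes through several phases as the tail of the jumps is varied.

We first recall the known results. Let $\xi$ be a step of the walk, assumed symmetric, and let $D_n$ be the diameter of the cluster after $n$ particles have been added. If $\P[|\xi|=k]\sim ck^{-1-\alpha}$, then by \cite[Theorem 1]{aabk}, almost surely,
\begin{equation}\label{known}
D_n=\begin{cases}O(n)&\text{if }\alpha>3,\\
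n^{2/(\alpha-1)+o(1)}&\text{if }2<\alpha\le3,\\
n^{2+o(1)}&\text{if }1<\alpha<2.\end{cases}
\end{equation}
The linear upper bound holds whenever $\E|\xi|^3<\infty$ \cite[Theorem 4.1]{aabk}. Amir \cite[Theorem 2]{amir} proved that $D_n/n$ converges if $\P[|\xi|>x]=O(x^{-\alpha})$ for some $\alpha>3$. The transient range $\alpha<1$ is studied in \cite{aak}.

To our knowledge the order of magnitude of $D_n$ has not been determined for any $\alpha\in(1,3]$. The gap matters most at the two phase transitions. The index $\alpha=2$ is omitted from \eqref{known}, although it is indicated in \cite{aabk} that the arguments there could be extended to it. At $\alpha=3$ the exponent is $1$, so the departure from linear growth is hidden in the $o(1)$ term. The lower bounds in \eqref{known} come from a single long jump, and at $\alpha=3$ the longest jump is typically only of order $n$.

In this paper we find the exact order throughout the range $1<\alpha\le 3$, including the logarithmic corrections at both transitions. All cases follow from one rule, which does not require power-law tails: \emph{the aggregate of $n$ particles is about as wide as $n^2$ steps of a random walk whose step law is that of the first particle added}. We also prove counterparts of two classical theorems on sums of independent nonnegative random variables \cite[Chapter VII]{feller}. A strong law with linear norming holds if and only if $\E|\xi|^3<\infty$. Within the class of walks covered by our rule, a weak law holds with some norming if and only if the truncated third moment is slowly varying, and when that moment is unbounded we identify the norming exactly.

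The difficulty is that the increments of $D_n$ depend strongly on the past. The more particles lie near an end of the aggregate, the faster that end moves, and the faster it moves, the fewer particles lie near it. Estimates that are uniform in the past lose this feedback. For the upper bound we capture it by a Lyapunov function whose drift contains the \emph{square} of the speed of the end; this argument does not use the Markov property. (See \cite{mpw} for the Lyapunov function method in general.) For the lower bound we write the compensator of the end as a sum over pairs of particles, and use positive definiteness.

\section{Main results}\label{sec:results}

Let $(S_k)$ be an irreducible, recurrent random walk on $\Z$ with symmetric step $\xi$. Put $p(s):=\P[\xi=s]$ and $\sigma^2:=\E[\xi^2]\in(0,\infty]$. For a finite non-empty $A\subset\Z$, let $\eta_A:=\min\{k\ge0:S_k\in A\}$, and let $G_A(y,x)$ be the expected number of visits to $x$ before time $\eta_A$ when $S_0=y$. Set
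\[
g_A(x):=\lim_{y\to\infty}\tfrac12\big(G_A(y,x)+G_A(-y,x)\big).
\]
The aggregate starts from $A_0=\{x_0\}$, where $x_0=0$. At step $k+1$ a particle $x_{k+1}$ is attached to a site $z_{k+1}\in A_k$, with
\begin{equation}\label{glue}
\P[x_{k+1}=x,\ z_{k+1}=z\mid\F_k]=g_{A_k}(x)\,p(x-z),\qquad x\notin A_k,\ z\in A_k,
\end{equation}
and $A_{k+1}:=A_k\cup\{x_{k+1}\}$. Here $\F_k$ is generated by the first $k$ steps. This is the model of \cite{aabk}: by Lemma 2.1 there, \eqref{glue} is the law of the final step of a walk started from $+\infty$ or $-\infty$, with equal probabilities, and stopped on $A_k$. We call $|x_k-z_k|$ the \emph{length of the $k$th edge}. Write
\[
r_k:=\max A_k,\qquad D_k:=\max A_k-\min A_k,\qquad \tau_L:=\min\{k\ge0:D_k\ge L\}.
\]

Let $a$ be the potential kernel of the walk, so that $a=g_{\{0\}}$. The first particle has law $\hat p(s):=a(s)p(s)$. Let $\zeta$ have this law, and define
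\[
V(x):=\E[(|\xi|\wedge x)^2],\qquad M(x):=\E[(|\zeta|\wedge x)^2],\qquad N(x):=\frac{x}{\sqrt{M(x)}}.
\]
Our first result needs no assumption on the tails.

\begin{theo}\label{upper}
For all $n\in\N$ and $L>0$,
\[
\E[(D_n\wedge L)^2]\le12\,n^2M(L).
\]
In particular, $\P[\tau_L\le n]\le12\,(n/N(L))^2$.
\end{theo}

For a bound in the other direction we use the following condition.
\begin{itemize}
\item[(V)] There exist $\delta\in(0,1]$ and $C<\infty$ such that $V(y)\le C(y/x)^{1-\delta}V(x)$ for all $y\ge x\ge1$.
\end{itemize}
It holds whenever $\sigma^2<\infty$, and whenever $\P[|\xi|>x]$ is of order $x^{-\alpha}$ with $\alpha>1$.

\begin{theo}\label{passage}
Suppose that (V) holds. There exist $c>0$ and $C<\infty$ such that, for all $n,L\in\N$,
\[
\P[\tau_L>n]\le2\exp\big(-cn/N(L)\big),\qquad\text{and}\qquad cN(L)\le\E[\tau_L]\le CN(L).
\]
\end{theo}

\begin{rmk}
A random walk with steps distributed as $\zeta$ takes a time of order $N(L)^2$ to leave $[-L,L]$: see Pruitt \cite{pruitt}. Thus Theorems \ref{upper} and \ref{passage} make precise the rule stated in Section \ref{sec:intro}.
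\end{rmk}

Next we turn to laws of large numbers.

\begin{theo}\label{strong}
\begin{itemize}
\item[(i)] If $\E|\xi|^3<\infty$, then $D_n/n\to v$ a.s., for a constant $v\in[1,\infty)$.
\item[(ii)] If $\E|\xi|^3=\infty$, then $\limsup_{n\to\infty}D_n/n=\infty$ a.s. If in addition $\sigma^2<\infty$, then $D_n/n\to\infty$ a.s.
\end{itemize}
\end{theo}

\begin{rmk}\label{rmk:strong}
Part (i) extends the convergence in \cite[Theorem 2]{amir} to the optimal moment condition, and its proof refines Amir's renewal argument. The first assertion of (ii) also holds for the transient model of \cite{aak}: see Section \ref{appendix}. So the third moment criterion applies to every symmetric walk for which the model is defined.
\end{rmk}

Write $m(x):=\E[|\xi|^3\ind\{|\xi|\le x\}]$. If $m$ is slowly varying, then $\sigma^2<\infty$, and so (V) holds.

\begin{theo}\label{weak}
Suppose that (V) holds. There is a deterministic sequence $(d_n)$ with $D_n/d_n\to1$ in probability if and only if $m$ is slowly varying. If $m$ is slowly varying and unbounded, one may take any $d_n\to\infty$ such that
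\begin{equation}\label{norming}
d_n^2\sim\frac{2}{3\sigma^2}\,n^2\,m(d_n).
\end{equation}
\end{theo}

In Section \ref{sec:appl} we apply these theorems to power-law tails. The results of this section are proved in Section \ref{sec:proofs}, and those of Section \ref{sec:appl} in Section \ref{sec:proofs2}. Section \ref{appendix} contains an estimate for the potential kernel and the extension to transient walks.

Throughout, $c$ and $C$ are positive, finite constants that depend only on the law of $\xi$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $x_+:=\max(x,0)$.

\section{Applications}\label{sec:appl}

\subsection{Walks with power-law tails}

In this section we assume that, for some $\alpha\in(1,3]$,
\begin{equation}\label{tail}
\P[|\xi|>x]\asymp x^{-\alpha},\qquad x\ge1.
\end{equation}

\begin{theo}\label{orders}
Suppose that \eqref{tail} holds. For $n\ge2$ set
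\[
d_n:=\begin{cases}n\sqrt{\log n}&\text{if }\alpha=3,\\
n^{2/(\alpha-1)}&\text{if }2<\alpha<3,\\
n^2/\log n&\text{if }\alpha=2,\\
n^2&\text{if }1<\alpha<2.\end{cases}
\]
Then both $(D_n/d_n)$ and $(d_n/D_n)$ are tight.
\end{theo}

For $\alpha<3$ the almost-sure upper envelope is given by an integral test.

\begin{theo}\label{envelope}
Suppose that \eqref{tail} holds with $\alpha\in(1,3)$. Let $h(x)$ equal $x^{1-\alpha}$, $(x\log x)^{-1}$ or $x^{-1}$ according as $\alpha>2$, $\alpha=2$ or $\alpha<2$. Let $2\le u_n\uparrow\infty$. Then, a.s., $\limsup_{n\to\infty}D_n/u_n$ equals $0$ if $\sum_nnh(u_n)<\infty$, and equals $\infty$ otherwise.
\end{theo}

\begin{rmk}
We do not obtain the exact order at $\alpha=1$, where (V) fails. For the trace on a line of planar simple random walk, \cite[\S3]{aabk} places the typical diameter between the orders $n^2$ and $n^2(\log n)^2$. Here $a(x)=O(\log|x|)$, so $M(L)=O(L\log L)$, and Theorem \ref{upper} improves the upper bound to $n^2\log n$.
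\end{rmk}

\subsection{The transition to linear growth}

At $\alpha=3$ all scales of jumps contribute to the diameter, and no single jump typically matters.

\begin{theo}\label{three}
Suppose that $\P[|\xi|>x]\sim c_0x^{-3}$ for some $c_0\in(0,\infty)$. Then
\[
\frac{D_n}{n\sqrt{\log n}}\longrightarrow\frac{\sqrt{2c_0}}{\sigma}\quad\text{in probability}.
\]
Almost surely, the $\liminf$ of this ratio is $\sqrt{2c_0}/\sigma$ and its $\limsup$ is $\infty$.
\end{theo}

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}

\subsection{Overview}

By symmetry it is mostly enough to follow the right end $r_k$. In Section \ref{sec:prelim} we bound $g_A$ uniformly in the shape of $A$. Section \ref{sec:tech} contains the two main estimates: the Lyapunov function bound (Lemma \ref{lyap}) and the pair energy bound (Lemma \ref{energy}). One application of the latter gives the correct order of growth, and applying it on many scales gives the correct constant (Lemma \ref{speed}). The theorems are deduced in Section \ref{sec:final}.

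In the lemmas, $A_0$ may be any finite non-empty set, and constants do not depend on it. We always have $|A_k|\ge k+1$, and hence $D_k\ge k$.

\subsection{Preliminaries}\label{sec:prelim}

We use the following facts from Spitzer \cite[\S\S28--29]{spitzer}. With $\varphi(\theta):=\E[\cos\theta\xi]$,
\begin{equation}\label{fourier}
a(x)=\frac1\pi\int_0^\pi\frac{1-\cos x\theta}{1-\varphi(\theta)}\ud\theta,\qquad\sum_sp(s)a(x+s)=a(x)+\ind\{x=0\}.
\end{equation}
Also $G_{\{0\}}(x,y)=a(x)+a(y)-a(x-y)$, and $a(y)-a(y-x)\to\pm x/\sigma^2$ as $y\to\pm\infty$, where $1/\infty=0$. In particular $a(x)/|x|\to1/\sigma^2$. We write $\P_x$ and $\E_x$ for the walk started at $x$.

Let $z\in A$. The strong Markov property gives $G_A(x,y)=G_{\{z\}}(x,y)-\E_x[G_{\{z\}}(S_{\eta_A},y)]$. Since $G_A$ is symmetric, averaging the limits as $y\to\pm\infty$ shows that
\begin{align}
g_A(x)&=a(x-z)-\E_x[a(S_{\eta_A}-z)]\le a(x-z),\label{gup}\\
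0\le G_A(x,y)&=g_A(x)-a(x-y)+\E_x[a(S_{\eta_A}-y)].\label{green}
\end{align}
Thus $g_A$ is nonnegative and is harmonic off $A$. Letting $y\to-\infty$ in \eqref{green} gives $g_A(x)\ge(x-\E_x[S_{\eta_A}])/\sigma^2$. So, with $r:=\max A$,
\begin{equation}\label{glin}
y/\sigma^2\le g_A(r+y)\le a(y),\qquad y\in\N.
\end{equation}
The next lemma gives lower bounds that remain useful when $\sigma^2=\infty$.

\begin{lm}\label{far}
\begin{itemize}
\item[(i)] If $z\in A$, $s\ne0$ and $|s|\ge2\diam A$, then $g_A(z+s)\ge c|s|/V(|s|)$.
\item[(ii)] If (V) holds, $L\in\N$ and $\diam A\le L$, then $g_A(r+y)\ge cy/V(L)$ for $1\le y\le2L$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Take $z=0$ and $s>0$. Let $\nu$ be the symmetric (Fej\'er) probability law on $\Z$ whose characteristic function on $[-\pi,\pi]$ is $(1-s|\theta|)_+$. For $w\in A$, \eqref{fourier} gives
\begin{equation}\label{fejer}
\sum_y\nu(y)\big(a(s-y)-a(w-y)\big)=\frac1\pi\int_0^{1/s}(1-s\theta)\,\frac{\cos w\theta-\cos s\theta}{1-\varphi(\theta)}\ud\theta .
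\end{equation}
To justify the interchange of sum and integral, combine the terms $y$ and $-y$ and use $1-\varphi(\theta)\ge c\theta^2$. For $0\le\theta\le1/s$ we have $\cos w\theta-\cos s\theta\ge(s\theta)^2/4$, because $|w|\le s/2$. We also have $1-\varphi(\theta)\le2\E[(\theta\xi)^2\wedge1]\le2V(s)/s^2$. So \eqref{fejer} is at least $cs/V(s)$. Now average \eqref{green}, with $x=s$, against $\nu(y)$.

(ii) Take $r=0$. By (i) and (V), $g_A(w)\ge cL/V(L)$ for all $w\ge2L$. Start the walk at $y\in(0,2L)$ and stop it on leaving $(0,2L)$. Clipping its steps to $[-2L,2L]$ changes neither the time nor the side of the exit. The clipped walk is a bounded martingale, which stops at a point at most $4L$ on the right or at most $0$ on the left. So the exit is to the right with probability at least $y/(4L)$. Optional stopping for the nonnegative martingale given by $g_A$ completes the proof.
\end{proof}

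Under (V), Lemma \ref{kernel} in the Appendix shows that
\begin{equation}\label{acomp}
a(x)\asymp x/V(x),\qquad a(y)\ge c(y/x)^\delta a(x),\qquad y\ge x\ge1.
\end{equation}
Next we show that a new particle has a good chance of landing near the right end.

\begin{lm}\label{land}
For all $y,\ell\in\N$,
\[
\P[x_{k+1}\ge r_k-\ell\mid\F_k]\ge\frac{g_{A_k}(r_k+y)}{2a(y)}\Big(1-\frac{a(y)}{\inf_{u>\ell}a(u)}\Big).
\]
\end{lm}
\begin{proof}
Write $A=A_k$, $r=r_k$ and $w=r+y$. Counting only the visits to $x$ that follow a visit to $w$, we get $g_A(x)\ge g_A(w)G_A(w,x)/G_A(w,w)$. Here $G_A(w,w)\le G_{\{r\}}(w,w)=2a(y)$. By \eqref{glue}, the probability in question is therefore at least
\[
\frac{g_A(w)}{2a(y)}\,\P_w[S_{\eta_A-1}\ge r-\ell].
\]
The last event occurs if the walk hits $r$ before going below $r-\ell$. Until it hits $r$, the process $a(S_j-r)$ is a nonnegative martingale. So it goes below $r-\ell$ first with probability at most $a(y)/\inf_{u>\ell}a(u)$.
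\end{proof}

The last lemma of this section is the long-jump argument of \cite[\S3]{aabk}, combined with Lemma \ref{far}. Put
\[
e(x):=\E\Big[\frac{|\xi|}{V(|\xi|)}\ind\{|\xi|>x\}\Big].
\]
Under (V) we have $e(x)\asymp\P[|\zeta|>x]$, by \eqref{acomp}.

\begin{lm}\label{long}
\begin{itemize}
\item[(i)] For $n\ge0$ and $L>0$, $\P[\tau_L>n]\le\exp(-cn^2e(2L))$.
\item[(ii)] If $u_n>0$ and $\sum_nne(\lambda u_n)=\infty$ for every $\lambda>0$, then $\limsup_nD_n/u_n=\infty$ a.s.
\end{itemize}
\end{lm}
\begin{proof}
The $n$th edge has length at most $D_n$. So \eqref{glue} and Lemma \ref{far}(i) give
\[
\P[D_n>2L\mid\F_{n-1}]\ge cn\,e(2L)\quad\text{on }\{D_{n-1}\le L\}.
\]
Part (i) follows by successive conditioning. For (ii), take $L=\lambda u_n$. On the event that $D_n\le\lambda u_n$ for all large $n$, these conditional probabilities have an infinite sum. By the conditional Borel--Cantelli lemma, $D_n>2\lambda u_n$ infinitely often a.s.\ on this event, which must therefore be null.
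\end{proof}

\subsection{Technical results}\label{sec:tech}

We begin with the Lyapunov function. The only property of \eqref{glue} that is used is that its right-hand side is at most $\hat p(x-z)$, which follows from \eqref{gup}.

\begin{lm}\label{lyap}
Let $\Delta_k:=(r_{k+1}-r_k)\ind\{|x_{k+1}-z_{k+1}|\le L\}$. Then
\[
\E\Big[\Big(\sum_{k<n}\Delta_k\Big)^2\Big]\le3n^2\,\E[\zeta^2\ind\{|\zeta|\le L\}].
\]
\end{lm}
\begin{proof}
Put $\hat p_L(s):=\hat p(s)\ind\{1\le s\le L\}$, and define
\[
\Psi(u):=\sum_s\hat p_L(s)(s-u)_+^2,\qquad W_k:=\sum_{z\in A_k}\Psi(r_k-z).
\]
For $y\in\N$ we have
\[
q_k(y):=\P[\Delta_k=y\mid\F_k]\le\sum_{z\in A_k}\hat p_L(r_k-z+y).
\]
Since $w^2-(w-y)^2\ge yw$ for $w\ge y$, it follows that
\[
\sum_{z\in A_k}\big(\Psi(r_k-z)-\Psi(r_k+y-z)\big)\ge y\sum_{z\in A_k}\sum_{w\ge y}w\,\hat p_L(r_k-z+w)\ge y\sum_{w\ge y}wq_k(w).
\]
The new particle adds at most $\Psi(0)$ to $W$, and none of the existing terms can increase. Let $\mu_k:=\E[\Delta_k\mid\F_k]=\sum_yyq_k(y)$. Then
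\begin{equation}\label{drift}
\E[W_{k+1}-W_k\mid\F_k]\le\Psi(0)-\sum_{1\le y\le w}yq_k(y)\,wq_k(w)\le\Psi(0)-\tfrac12\mu_k^2 .
\end{equation}
In this lemma alone we take $A_0=\{0\}$. Then $W_n\ge\Psi(0)=W_0$, and summing \eqref{drift} gives $\sum_{k<n}\E[\mu_k^2]\le2n\Psi(0)$. By the Cauchy--Schwarz inequality, $\sum_{k<n}\mu_k$ has second moment at most $2n^2\Psi(0)$.

Moreover $\E[\Delta_k^2\mid\F_k]\le W_k\le(k+1)\Psi(0)$, so the martingale $\sum_{k<n}(\Delta_k-\mu_k)$ has second moment at most $n^2\Psi(0)$. The lemma follows from Minkowski's inequality, since $(1+\sqrt2)^2\le6$ and $2\Psi(0)=\E[\zeta^2\ind\{|\zeta|\le L\}]$.
\end{proof}

The next lemma expresses the other half of the feedback: if the end advances slowly, then many pairs of particles are close together, and this forces it to advance.

\begin{lm}\label{energy}
Let $T$ be a stopping time with $t:=\E[T]<\infty$. Let $0\le y<y'$ and $\ell\ge1$ be integers, and let $\gamma,\rho,\eps>0$ with $\rho+\eps\le1$. Suppose that, on $\{k<T\}$,
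\begin{equation}\label{hyp}
g_{A_k}(r_k+w)\ge\gamma w\ \text{ for }1\le w\le y',\qquad\P[x_{k+1}\ge r_k-\ell\mid\F_k]\ge\rho+\eps .
\end{equation}
Set
\[
B(u):=\E\sum_{k<T}\big((r_{k+1}-r_k)\wedge u\big),\qquad J(y,y'):=\sum_{s=1}^{y'}p(s)(s-y-\ell)_+^3 .
\]
Then
\[
B(y')-B(y)\ge\frac{\gamma\rho\,J(y,y')\,t^2}{3(B(y')+y')}-\frac{2\gamma V(y')\,t}{\eps}.
\]
\end{lm}
\begin{proof}
An advance of size $w\in(y,y']$ contributes $w-y$ to the difference of the two truncated sums, and no advance contributes a negative amount. By \eqref{glue}, \eqref{hyp} and the inequality $w(w-y)\ge(w-y)^2$,
\[
B(y')-B(y)\ge\gamma\,\E\sum_{k<T}\sum_{z\in A_k}\sum_{s=1}^{y'}p(s)\big(s-y-(r_k-z)\big)_+^2 .
\]
Define
\[
\psi(u):=\sum_{s=1}^{y'}p(s)(s-y-\ell-|u|)_+^2,\qquad X_k:=\sum_{i<k}\big((r_{i+1}-r_i)\wedge y'\big),
\]
and $I_j:=\ind\{x_j\ge r_{j-1}-\ell\}$. If $I_j=1$, then $x_j\ge r_j-\ell$. For $j\le k$ we have $\psi(r_k-r_j)=\psi(X_k-X_j)$, since the two arguments are either equal or both at least $y'$. Hence
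\begin{equation}\label{pair1}
B(y')-B(y)\ge\gamma\,\E\sum_{1\le j\le k<T}I_j\,\psi(X_k-X_j).
\end{equation}

We first replace $I_j$ by $\rho$. Let $Q_k:=\max_{0\le i\le k}\sum_{j=i+1}^k(\rho-I_j)$. For $j\le k$ the weights $\psi(X_k-X_j)$ are nonnegative and non-decreasing in $j$, so summation by parts gives
\begin{equation}\label{pair2}
\sum_{j=1}^k(\rho-I_j)\psi(X_k-X_j)\le\psi(0)Q_k .
\end{equation}
Now $Q_0=0$ and $Q_{k+1}=(Q_k+\rho-I_{k+1})_+$. So $\E[Q_{k+1}^2-Q_k^2\mid\F_k]\le1-2\eps Q_k$ on $\{k<T\}$, and therefore
\begin{equation}\label{pair3}
\E\sum_{k<T}Q_k\le\frac t{2\eps}.
\end{equation}

Next we bound the sum over all pairs. For $0<u\le y'$, the Cauchy--Schwarz inequality gives
\[
\sum_{0\le j,k<T}(u-|X_k-X_j|)_+=\int_0^{X_T+y'}\Big(\sum_{0\le j<T}\ind\{X_j\le x\le X_j+u\}\Big)^2\ud x\ge\frac{u^2T^2}{X_T+y'}.
\]
Use the identity $(b-|x|)_+^2=2\int_0^b(u-|x|)_+\ud u$ with $b=(s-y-\ell)_+$, and sum against $p(s)$. The pairs with $j\le k$ carry at least half of the total, and those with $j=0$ carry at most $T\psi(0)$. Thus
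\begin{equation}\label{pair4}
\sum_{1\le j\le k<T}\psi(X_k-X_j)\ge\frac{J(y,y')\,T^2}{3(X_T+y')}-T\psi(0).
\end{equation}
Finally, $\E[T^2/(X_T+y')]\ge t^2/(B(y')+y')$ by Cauchy--Schwarz again, and $\psi(0)\le V(y')$. Combining \eqref{pair1}--\eqref{pair4} proves the lemma.
\end{proof}

In the next two lemmas we assume that $\sigma^2<\infty$. For $w\in\N$ define
\[
\tau_w^+:=\min\{k:r_k-r_0\ge w\},\qquad t(w):=\sup_{A_0}\E[\tau_w^+].
\]
By \eqref{glin}, at each step the right end advances with conditional probability at least $\E[\xi_+]/\sigma^2>0$. Hence $t(w)\le Cw$. Put
\[
b(x):=\sqrt{m(x)/(6\sigma^2)}.
\]

\begin{lm}\label{speed}
If $\E|\xi|^3=\infty$, then $t(w)/w\to0$ as $w\to\infty$. If also $m$ is slowly varying, then $t(w)\le(1+o(1))\,w/b(w)$.
\end{lm}
\begin{proof}
Fix $\eps\in(0,1/5)$. Recall \eqref{glin} and $a(y)\sim y/\sigma^2$. Choosing first $y$ and then $\ell$ large in Lemma \ref{land}, we see that \eqref{hyp} always holds with $\gamma=\sigma^{-2}$, $\rho=\frac12-2\eps$ and some $\ell=\ell(\eps)$. We apply Lemma \ref{energy} to $T=\tau_w^+$. Here $B(u)\le w+u$, $t\le Cw$ and $\gamma V\le1$, and all estimates below are uniform in $A_0$.

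The choice $y=0$, $y'=w$ gives $t^2J(0,w)=O(w^2)$. Since $J(0,w)\to\infty$, the first assertion follows.

Now let $m$ be slowly varying, and fix $K\in\N$. Let $y_0:=0$, and for $1\le i\le K$ let $y_i$ be the least integer with $m(y_i)\ge i\,m(w)/(K+1)$. As $w\to\infty$ we have $y_1\to\infty$, and slow variation gives $m(y_i)\sim i\,m(w)/(K+1)$. Consequently $y_{i-1}=o(y_i)$ and $y_K=o(w)$. For every fixed $\lambda>1$,
\[
J(y_{i-1},y_i)\ge\tfrac12(1-\lambda^{-1})^3\big(m(y_i)-m(\lambda(y_{i-1}+\ell))\big).
\]
It follows that $J(y_{i-1},y_i)\ge(1-o(1))\,m(w)/(2K+2)$.

We may assume that $t\ge w/b(w)$, since otherwise there is nothing to prove. Then $tw=o(t^2b(w)^2)$. Put $F_i:=B(y_i)+y_K$, so that $F_i\le w+2y_K\le2w$ for large $w$. The error term in Lemma \ref{energy} is thus $o(t^2b(w)^2/F_i)$, and for large $w$ we obtain
\[
F_i-F_{i-1}\ge\frac\kappa{F_i}\quad(1\le i\le K),\qquad\text{where }\kappa:=\frac{(1-5\eps)\,t^2b(w)^2}{2K+2}.
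\]
This gives $F_i^2-F_{i-1}^2\ge\kappa$, so $F_i^2\ge i\kappa$. Squaring the inequality $0\le F_{i-1}\le F_i-\kappa/F_i$ then gives the improvement
\[
F_i^2-F_{i-1}^2\ge2\kappa-\kappa^2/F_i^2\ge\kappa(2-1/i).
\]
Summing over $i$, we get $(w+2y_K)^2\ge\kappa(2K-1-\log K)$. Let $w\to\infty$, and then $K\to\infty$ and $\eps\to0$.
\end{proof}

\begin{lm}\label{blocks}
For every $w\in\N$, $\liminf_nr_n/n\ge w/t(w)$ a.s. Moreover, for $K\in\N$ and $n>Kt(w)$,
\[
\P[r_n-r_0<Kw]\le\frac{2Kt(w)^2}{(n-Kt(w))^2}.
\]
\end{lm}
\begin{proof}
By the Markov property, $\E[(\tau_w^+-k)_+]\le t(w)\P[\tau_w^+>k]$. Since $(\tau_w^+)^2\le2\sum_{k\ge0}(\tau_w^+-k)_+$, we get $\E[(\tau_w^+)^2]\le2t(w)^2$. Divide time into successive blocks, each ending when the right end has advanced by at least $w$ within the block. The block lengths have conditional means at most $t(w)$ and conditional variances at most $2t(w)^2$. The two claims follow from the strong law for martingales and from Chebyshev's inequality.
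\end{proof}

Our last lemma follows Amir's penetration estimate \cite[\S3.1]{amir}, but avoids its logarithmic loss.

\begin{lm}\label{penetrate}
Suppose that $\E|\xi|^3<\infty$. There is a non-increasing, summable sequence $(\pi_k)_{k\ge1}$ with $\pi_1<1$ and the following property. If $|A|=k$ and $S_0\ge\max A$, then the walk goes below $\min A$ before hitting $A$ with probability at most $\pi_k$.
\end{lm}
\begin{proof}
The successive strict minima of the walk form a renewal process; let $H\ge1$ be a typical gap. Decomposing over the last step, and using the symmetry of the Green function, we have
\[
\P[H=j]=\sum_{x\ge0}G_{(-\infty,-1]}(0,x)\,p(x+j)\le2a(1)\,\P[\xi\ge j].
\]
So $\E[H^2]<\infty$. Also $\P[H=1]>0$: take a possible path from $0$ to $-1$, and reorder it so that its negative steps come last. By the renewal theorem, each site $z\le S_0$ is a renewal point with probability at least some $c_1\in(0,1)$.

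Let $z-O$ be the first renewal point at or below $z$. Then $\P[O=j]\le\P[H>j]$. So, uniformly in $z$, $O$ is stochastically dominated by the integrable variable $O^*\ge0$ with
\[
\P[O^*\ge j]=\min\Big(1-c_1,\ \sum_{i\ge j}\P[H>i]\Big),\qquad j\in\N.
\]
Repeatedly take for $z$ the largest point of $A$ not yet passed. An attempt with $O=0$ hits $A$, and an attempt with $O\ge1$ passes at most $O$ points of $A$. Hence we may take $\pi_k=\P[Z\ge k]$, where $Z$ is the sum of independent copies of $O^*$ up to the first zero. Wald's identity gives $\E[Z]<\infty$, and $\pi_1\le1-c_1$.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:results}}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $R_n$ be the total advance of the two ends, during the first $n$ steps, that is due to edges of length at most $L$. Lemma \ref{lyap} and its mirror image give $\E[R_n^2]\le12n^2\E[\zeta^2\ind\{|\zeta|\le L\}]$. By \eqref{gup} and a union bound,
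\begin{equation}\label{nolong}
\P[D_n\ne R_n]\le\sum_{k<n}(k+1)\P[|\zeta|>L]\le n^2\P[|\zeta|>L].
\end{equation}
It remains to note that $(D_n\wedge L)^2\le R_n^2+L^2\ind\{D_n\ne R_n\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{passage}]
Theorem \ref{upper} gives $\P[\tau_L\le N(L)/5]\le12/25$, which proves the lower bound on the mean. We claim that, for every $A_0$ with $\diam A_0<L$, the mean $t:=\E[\tau_L]$ satisfies
\begin{equation}\label{claim}
t^2M(L)\le CL^2 .
\end{equation}
This is the upper bound on the mean. With Markov's inequality and the Markov property it also gives $\P[\tau_L>j\lceil CN(L)\rceil]\le2^{-j}$, which is the tail bound because $N(L)\ge1$.

Note that $t\le L$. By \eqref{acomp} we may fix $K\in\N$ such that $\inf_{u>Ky}a(u)\ge2a(y)$ for all $y\in\N$. Let $y_*\le L$ be the least positive integer with $V(y_*)\ge V(L)/(32K^2)$, and put $\ell:=Ky_*$. We treat three ranges of $|\zeta|$.

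\emph{Large values.} Summing Lemma \ref{long}(i) over $n$ gives $t^2\P[|\zeta|>2L]\le C$.

\emph{Intermediate values.} Take $T=\tau_L$, $y=0$ and $y'=2L$ in Lemma \ref{energy}. By Lemma \ref{far}(ii), the first condition in \eqref{hyp} holds with $\gamma=c/V(L)$. By \eqref{acomp},
\begin{equation}\label{alin}
a(s)\le Cs/V(L),\qquad s\ge y_* .
\end{equation}
So Lemma \ref{land}, with $y=y_*$, gives the second condition with $\rho=\eps=c$. Since $B(2L)\le3L$ and $V(2L)\le4V(L)$, we obtain
\[
3L\ge\frac{c\,t^2J(0,2L)}{L\,V(L)}-CL .
\]
Now $J(0,2L)\ge\frac18\sum_{2\ell<s\le2L}p(s)s^3$. Using \eqref{alin} and adding the large values, we conclude that
\begin{equation}\label{mid}
t^2\,\E\big[(|\zeta|\wedge L)^2\ind\{|\zeta|>2\ell\}\big]\le CL^2 .
\end{equation}

\emph{Small values.} By \eqref{acomp}, $\E[\zeta^2\ind\{|\zeta|\le2\ell\}]\le Ca(2\ell)V(2\ell)\le Cy_*$. So it suffices to show that $t^2y_*\le CL^2$. This is clear if $y_*=1$. If $y_*\ge2$, then $2\ell\le4K(y_*-1)$, and so
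\[
V(2\ell)\le16K^2V(y_*-1)\le V(L)/2 .
\]
Hence $\E[(|\xi|\wedge L)^2\ind\{|\xi|>2\ell\}]\ge V(L)/2$. For $s>2\ell$ we have $a(s)\ge ca(y_*)\ge cy_*/V(L)$. The expectation in \eqref{mid} is therefore at least $cy_*$, and \eqref{claim} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
(i) Observe the walk from its last position before it first enters $(-\infty,0]$. As $S_0=y\to+\infty$, the law of this path converges in total variation. Indeed, the entering step is from $x$ to $-j$ with probability $G_{(-\infty,0]}(y,x)p(x+j)$. The Green function converges by the renewal theorem and is at most $2a(x)$, and $\sum_{x\ge1}a(x)\P[\xi\ge x]<\infty$.

Let $(\omega_i)_{i\in\Z}$ be independent paths with the limiting law. We may construct the aggregate by choosing a side with a fair coin at each step. The $i$th particle from the right follows $\omega_i$, translated by the current right end. Particles from the left are treated symmetrically, with independent paths.

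For $i\in\Z$, consider the auxiliary aggregate $A^{(i)}$ that starts from $\{0\}$ and receives particles only from the right, driven by $\omega_{i+1},\omega_{i+2},\dots$. Let $E_i$ be the event that none of these particles visits $(-\infty,0)$ before it sticks. By Lemma \ref{penetrate}, $\P[E_i]\ge\prod_k(1-\pi_k)>0$. By ergodicity, a.s.\ $E_i$ occurs for infinitely many $i$ of each sign.

Suppose that $E_i$ occurs, and that any configuration with right end $r$ is driven by $\omega_{i+1},\omega_{i+2},\dots$. Then its part in $[r,\infty)$ evolves as a translate of $A^{(i)}$, whatever lies to the left of $r$. So the advance $\beta_j$ caused by $\omega_j$ in $A^{(i)}$ is the same for all $i<j$ for which $E_i$ occurs. The sequence $(\beta_j)$ is nonnegative, stationary and ergodic, and its averages converge a.s.\ to $v:=\E[\beta_1]\le\infty$.

Return to the true aggregate. Its left end advances at each step with conditional probability at least $c$. So, a.s., $k_n:=|A_n\cap(-\infty,0]|\ge cn/2$ for all large $n$. By Lemma \ref{penetrate}, reflected, a particle arriving from the left at step $n+1$ lands in $(0,\infty)$ with conditional probability at most $\pi_{k_n}$. These bounds are a.s.\ summable, so only finitely many such particles land there. Choosing a sufficiently large $i$ for which $E_i$ occurs, we see that eventually the advances of the right end are exactly the $\beta_j$.

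Thus $r_n/n\to v/2$ a.s., and by symmetry $D_n/n\to v$ a.s. Clearly $v\ge1$. Theorem \ref{upper}, with $L\to\infty$, and Fatou's lemma give $v^2\le12\E[\zeta^2]\le C\E|\xi|^3<\infty$.

(ii) Suppose that $\E[|\xi|^3/V(|\xi|);\,\xi\ne0]<\infty$. Since $V(x)\le x^2$, we get $\E|\xi|<\infty$. Then $V(x)\le x\E|\xi|$, so $\sigma^2<\infty$. Then $V$ is bounded, so $\E|\xi|^3<\infty$, contrary to assumption. Hence the expectation is infinite. By Fubini's theorem this means that $\sum_nne(\lambda n)=\infty$ for all $\lambda>0$, and Lemma \ref{long}(ii) gives the first assertion. The second follows from Lemmas \ref{speed} and \ref{blocks}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
We use Karamata's theorem and other standard properties of slowly varying functions from \cite[Chapter 1]{bgt}. If $m$ is bounded, the weak law follows from Theorem \ref{strong}(i). So suppose that $m$ is slowly varying and unbounded. Relation \eqref{norming} says that $d_n\sim2nb(d_n)$. Such a sequence exists because $x/b(x)$ is regularly varying with index $1$, and it satisfies $n=o(d_n)$.

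\emph{Lower bound.} Fix $\eps\in(0,1)$ and $K\in\N$, and let $w:=\lceil(1-\eps)d_n/(2K)\rceil$. Since $b(w)\sim b(d_n)$, Lemma \ref{speed} gives $Kt(w)\le(1-\eps/2)n$ for large $n$. Applying Lemma \ref{blocks} to both ends, we get
\begin{equation}\label{lowtail}
\P[D_n<(1-\eps)d_n]\le\frac{16}{\eps^2K}\quad\text{for all large }n .
\end{equation}
As $K$ is arbitrary, this probability tends to $0$.

\emph{Upper bound.} Let $L:=\lceil d_n\rceil$, and define $R_n$ as in the proof of Theorem \ref{upper}. Slow variation gives $\P[|\zeta|>L]\le C\int_L^\infty x^{-2}\ud m(x)=o(m(L)/L^2)$. So $\P[D_n\ne R_n]\to0$ by \eqref{nolong}. Since $R_n\ge0$, in view of the lower bound it suffices to prove that
\begin{equation}\label{meanR}
\limsup_{n\to\infty}\E[R_n]/d_n\le1 .
\end{equation}

Fix $\eps>0$. By \eqref{glin}, $g_{A_k}(r_k+y)\le(1+\eps)y/\sigma^2+C_\eps$ for all $y\in\N$ and some constant $C_\eps$. So the right end contributes to $\E[R_n]$ at most
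\[
\E\sum_{0\le j\le k<n}\ \sum_{s=1}^Lp(s)\Big(\frac{1+\eps}{\sigma^2}(s-r_k+x_j)_+^2+C_\eps(s-r_k+x_j)_+\Big).
\]
For fixed $k$ the numbers $r_k-x_j$ are distinct nonnegative integers. Hence the terms containing $C_\eps$ total at most $C_\eps\sigma^2n=o(d_n)$. The squared term vanishes unless $r_j-x_j<s$, and
\[
(s-r_k+x_j)_+^2\le(s-r_k+r_j)_+^2=\sum_{w=1}^s(2s-2w+1)\ind\{r_k-r_j<w\}.
\]
The sum of the last expression over $k\ge j$ has conditional mean, given $\F_j$, at most
\[
f(s):=\sum_{w=1}^s(2s-2w+1)\,t(w)\le(1+o(1))\frac{s^3}{3b(s)},\qquad s\to\infty,
\]
by Lemma \ref{speed}. The same holds at the left end.

The particle $x_j$ can be at distance less than $s$ from both ends of $A_j$ only if $D_j<2s$. The expected number of such $j$ is at most $t(2s)$. Therefore
\begin{equation}\label{ER}
\E[R_n]\le\frac{1+\eps}{\sigma^2}\sum_{s=1}^Lp(s)f(s)\big(n+t(2s)\big)+o(d_n).
\end{equation}
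Now $2p(s)s^3=m(s)-m(s-1)$. So, whenever $b(s)>0$,
\[
\frac{p(s)s^3}{3\sigma^2b(s)}=\frac{b(s)^2-b(s-1)^2}{b(s)}\le2\big(b(s)-b(s-1)\big).
\]
The terms in \eqref{ER} containing $n$ thus total at most $(1+\eps+o(1))\,2nb(L)$, and $2nb(L)\sim d_n$. For the remaining terms, $f(s)t(2s)\le Cs^4/m(s)$ for large $s$. The range $2^i<s\le2^{i+1}$ therefore contributes at most $C2^i\big(m(2^{i+1})/m(2^i)-1\big)=o(2^i)$, and the total is $o(L)$. This proves \eqref{meanR}.

\emph{Converse.} Suppose that (V) holds and $D_n/d_n\to1$ in probability. Then $L_n:=4d_n\to\infty$. Since $\P[\tau_{2d_n}>n]\to1$, Lemma \ref{long}(i) gives $\P[|\zeta|>L_n]=o(n^{-2})$. Theorem \ref{upper} gives $M(L_n)/L_n^2\ge cn^{-2}$ for large $n$.

Every large $x$ lies in $[L_n,L_{n+1})$ for some large $n$. Both $\P[|\zeta|>x]$ and $M(x)/x^2$ are non-increasing, so
\[
x^2\P[|\zeta|>x]=o(M(x)).
\]
Since $M(x)=\int_0^x2y\P[|\zeta|>y]\ud y$, it follows that $M$ is slowly varying. In particular $\E|\zeta|^{3/2}<\infty$, so $\E[|\xi|^{5/2}/V(|\xi|);\,\xi\ne0]<\infty$ by \eqref{acomp}. By (V) we have $V(x)\le Cx$, so $\E|\xi|^{3/2}<\infty$. Then $V(x)\le Cx^{1/2}$, so $\sigma^2<\infty$. Finally, either $m$ is bounded, or
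\[
m(x)\sim\sigma^2\E[\zeta^2\ind\{|\zeta|\le x\}]\sim\sigma^2M(x).
\]
In both cases $m$ is slowly varying.
\end{proof}

\section{Proofs for Section \ref{sec:appl}}\label{sec:proofs2}

\subsection{Proofs of Theorems \ref{orders} and \ref{envelope}}

Under \eqref{tail}, the formula $V(x)=\int_0^x2y\P[|\xi|>y]\ud y$ gives the first column of the table below, and shows that (V) holds. By \eqref{acomp}, summation over dyadic ranges gives $\P[|\zeta|>x]\asymp x^{1-\alpha}/V(x)$. A further integration gives $M$, and hence $N$. For $x\ge2$ the orders are as follows.
\[
\begin{array}{c|ccc}
&V(x)&\P[|\zeta|>x]&N(x)\\\hline
\alpha=3&1&x^{-2}&x/\sqrt{\log x}\\
2<\alpha<3&1&x^{1-\alpha}&x^{(\alpha-1)/2}\\
\alpha=2&\log x&(x\log x)^{-1}&\sqrt{x\log x}\\
1<\alpha<2&x^{2-\alpha}&x^{-1}&\sqrt x
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{orders}]
Put $\beta:=\frac12\max(1,\alpha-1)$. For each $\lambda>0$ and all large $n$ we have $N(\lceil\lambda d_n\rceil)\asymp\lambda^\beta n$, with constants independent of $\lambda$. By Theorems \ref{upper} and \ref{passage},
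\[
\limsup_n\P[D_n\ge\lambda d_n]\le C\lambda^{-2\beta},\qquad\limsup_n\P[D_n<d_n/\lambda]\le2\exp(-c\lambda^\beta).
\]
Both bounds tend to $0$ as $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
For $\alpha<3$ we have $e(x)\asymp N(x)^{-2}\asymp h(x)$. If the series diverges, Lemma \ref{long}(ii) applies. If it converges, then $\sum_j4^jh(u_{2^j})<\infty$ by monotonicity. Theorem \ref{upper} then shows that $\sum_j\P[D_{2^{j+1}}\ge\eps u_{2^j}]<\infty$ for each $\eps>0$. By the Borel--Cantelli lemma and monotonicity, a.s.\ $D_n<\eps u_n$ for all large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

\begin{proof}[Proof of Theorem \ref{three}]
Here $m(x)\sim3c_0\log x$, so $d_n:=\sigma^{-1}n\sqrt{2c_0\log n}$ satisfies \eqref{norming}. Theorem \ref{weak} gives the convergence in probability, and hence $\liminf_nD_n/d_n\le1$ a.s.

In the derivation of \eqref{lowtail} we may now take $K=\lceil(\log n)^2\rceil$, because we still have $w\to\infty$ and $b(w)\sim b(d_n)$. The resulting bound is summable along $n=\lfloor(1+\eps)^j\rfloor$. By the Borel--Cantelli lemma and monotonicity, $\liminf_nD_n/d_n\ge(1-\eps)/(1+\eps)$ a.s., and $\eps$ is arbitrary.

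Finally, for each $\lambda>0$ the term $ne(\lambda d_n)$ is of order $1/(n\log n)$. So Lemma \ref{long}(ii) shows that $\limsup_nD_n/d_n=\infty$ a.s.
\end{proof}

\section{Appendix}\label{appendix}

We first prove the estimate \eqref{acomp}, which is of a standard type.

\begin{lm}\label{kernel}
If (V) holds, then so does \eqref{acomp}.
\end{lm}
\begin{proof}
Lemma \ref{far}(i) with $A=\{0\}$ gives $a(x)\ge cx/V(x)$. By (V) there is $\eps\in(0,1)$ such that $V(\eps x)\ge2\eps^2V(x)$ for all $x\ge1/\eps$. On the other hand,
\[
V(\eps x)\le\E[\xi^2\ind\{|\xi|\le x\}]+\eps^2V(x).
\]
So $\E[\xi^2\ind\{|\xi|\le x\}]\ge\eps^2V(x)$ for these $x$. This implies $1-\varphi(\theta)\ge c\theta^2V(1/\theta)$ for $0<\theta\le\eps$, and irreducibility extends the bound to $(0,\pi]$. Splitting the integral in \eqref{fourier} at $1/x$ and using (V), we get
\[
a(x)\le\frac{Cx}{V(x)}+C\int_{1/\pi}^x\frac{\ud y}{V(y)}\le\frac{Cx}{V(x)}.
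\]
The second part of \eqref{acomp} follows from the first and (V).
\end{proof}

Finally we justify the claim about transient walks in Remark \ref{rmk:strong}. For a symmetric transient walk, the model of \cite[\S2]{aak} is given by \eqref{glue} with
\[
g_A(x)=\P_x[\eta_A=\infty]/\mathrm{Cap}(A).
\]
Let $G$ be the Green function of the walk, so that $a:=G(0)-G$ is again given by the integral in \eqref{fourier}. Let $f:=G*\nu$, with $\nu$ as in the proof of Lemma \ref{far}. The strong Markov property gives $f(x)\ge\P_x[\eta_A<\infty]\min_Af$. Summing $f$ against the equilibrium measure of $A$ gives $\min_Af\le1/\mathrm{Cap}(A)$. Hence $g_A(x)\ge\min_Af-f(x)$, and \eqref{fejer} shows that Lemma \ref{far}(i) still holds. Lemma \ref{long} and the first assertion of Theorem \ref{strong}(ii) use no other estimate on $g_A$.

\end{document}
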